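\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\hat h}
\newcommand{\off}{\mathrm{off}}

\title{Sharp Distance Bounds for Tropical Varieties of Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be an exponential sum with $t$ terms, whose real frequencies have minimal spacing $\delta$ and affine span of dimension $d$. Erg\"ur, Paouris, and Rojas bounded the Hausdorff distance between the tropical variety of $g$ and the real part of its zero set by $O(t^{3.5}/\delta)$. We show that every point of the first set is within $\bigl(\log(t-d)+O(\sqrt{\log(t-d)})\bigr)/\delta$ of the second, uniformly in the dimension. For fixed $d$ and all large $t$ we remove the error term, and show that the supremum of the Hausdorff distance is exactly $\log(t-d)/\delta$.
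\end{abstract}

\maketitle

\section{Introduction}

Consider an exponential sum $g(z):=\sum_{a\in S}c_ae^{a\cdot z}$ on $\C^n$, where the {\em spectrum} $S\subset\R^n$ consists of $t\geq2$ {\em frequencies} and all $c_a\in\C$ are nonzero. Let $d$ be the dimension of the affine span of $S$, and let $\delta$ be the least Euclidean distance between two frequencies. The real part $\re Z(g)$ of the zero set of $g$ is hard to compute. A polyhedral substitute for it is the {\em tropical variety} $\trop(g)$, the set of $x\in\R^n$ at which $\max_a|c_a|e^{a\cdot x}$ is attained at least twice. How far apart can these two sets be?

Erg\"ur, Paouris, and Rojas \cite[Thm.\ 1.10]{epr} proved that each point of $\re Z(g)$ is within $\log(t-1)/\delta$ of $\trop(g)$, and that this is optimal. For the distance in the other direction,
\[
\Delta_0(g):=\sup_{u\in\trop(g)}\ \inf_{r\in\re Z(g)}|u-r|,
\]
they obtained $\Delta_0(g)=O(\sqrt d\,t^3/\delta)$. This is the source of their bound $O(t^{3.5}/\delta)$ on the Hausdorff distance $\Delta(g)$ between the two sets.

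\subsection{Logarithmic Bounds in Arbitrary Dimension}
Our main result gives the true size of $\Delta_0$. It needs no arithmetic hypothesis on the frequencies.

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and integers $t_0(1),t_0(2),\ldots$ such that every $g$ as above satisfies:
\begin{enumerate}
\item $\delta\,\Delta_0(g)\leq\min\{2\log(t-1)+\log3,\ 2\log(t-d)+5\}$.
\item $\delta\,\Delta_0(g)\leq\log(t-d)+C\sqrt{\log(t-d)}$.
\item If $t\geq t_0(d)$ then $\delta\,\Delta_0(g)\leq\log(t-d)$.
\end{enumerate}
\end{thm}

\noindent The three assertions are proved in Sections \ref{sec:one}, \ref{sec:two}, and \ref{sec:three}. An example of Avenda\~no, Kogan, Nisse, and Rojas shows that $\log(t-d)$ cannot be lowered.

\begin{prop}[{\cite[Thm.\ 1.11]{aknr}}]\label{prop:low}
For $t>d\geq1$, the sum $g:=(1+e^{z_1})^{t-d}+e^{z_2}+\cdots+e^{z_d}$ has $t$ terms, $\delta=1$, and $\Delta_0(g)\geq\log(t-d)$.
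\end{prop}

\begin{proof}
Put $m:=t-d$. For $s>0$ the point $u_s:=(\log m,-s,\ldots,-s)$ lies in $\trop(g)$. A zero whose real part is within $\log m$ of $u_s$ has $|1+e^{z_1}|^m\leq dme^{-s}$, so $\re z_1\to0$ as $s\to\infty$.
\end{proof}

Forsg\aa rd \cite{forsgard} showed that $\re Z(g)$ also lies within $2d\sqrt d\log(2+\sqrt3)/\delta$ of $\trop(g)$. Combining the results above gives the following.

\begin{cor}
We have $\Delta(g)\leq(\log t+C\sqrt{\log t})/\delta$ in every dimension. For fixed $d$ and all sufficiently large $t$, the supremum of $\delta\,\Delta(g)$ is exactly $\log(t-d)$. \qed
\end{cor}

When $S\subset\Z^n$ we have $\delta\geq1$, and $\re Z(g)$ is the amoeba of a Laurent polynomial. In one variable, classical estimates of Ostrowski \cite{ostrowski} then give a bound logarithmic in the {\em degree}. In terms of $t$, the bounds of \cite{aknr} for polynomials are $O(t)$ for $d=1$, $O(t^2)$ for $d=2$, and $O(\sqrt d\,t^3)$ in general, and finding the best bound is left open there. Assertion (3) settles that problem for each $d$ and all large $t$.

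We expect that $\delta\,\Delta_0(g)\leq\log(t-d)$ holds for {\em all} $t$ and $d$, but we do not prove this. Our proof of Assertion (3) uses compactness and gives no explicit value of $t_0(d)$.

\subsection{Taking Logarithms in a Zero-Free Tube}
The proof in \cite{epr} restricts $g$ to a random line, which shrinks the spacing of the frequencies. We study $\log g$ instead. Throughout, $z=x+iy$, $\M$ is the mean over $y$, and $T_R:=\{z:|x|<R\}$. A set is {\em separated} if its points are at distance at least $1$ from each other. We put $L(x):=\sum_a|c_a|e^{a\cdot x}$.

\begin{dfn}
We call $g$ {\em normalized on $T_R$} if $n=d$, $S$ is separated, $\max_a|c_a|$ is attained at least twice, and $g=e^h$ on $T_R$ for an absolutely convergent series $h(z)=\sum_{\omega\neq0}\hh(\omega)e^{\omega\cdot z}$ with real frequencies $\omega$.
\end{dfn}

Suppose $u\in\trop(g)$ is at distance at least $R/\delta>0$ from $\re Z(g)$. Translate $u$ to $0$, rescale, divide by one term, and restrict to the span of the frequencies. Then $n=d$, $S$ is separated, and $g$ has no zeros in $T_R$. A basis of the group generated by $S$ lifts $g(x+i\,\cdot)$ to a torus in which $\R^d$ has dense image. By Hurwitz's Theorem the lift has no zeros for $|x|<R$, so it is a character times the exponential of a smooth function. The Cauchy--Riemann equations determine how the Fourier coefficients of that function depend on $x$. Hence $g$ is normalized on $T_R$ after division by a suitable $ce^{\nu\cdot z}$. (This is Bohr's theorem on mean motions; see \cite{jt}.) It therefore suffices to bound $R$ for normalized sums.

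Sparsity enters through an inequality of Akhtari and Vaaler, which sharpens one of Dobrowolski and Smyth \cite{ds}. The form below follows by lifting to a torus and summing \cite[Thm.\ 1.2]{av} over the coefficients.

\begin{lemma}\label{lem:av}
If $f(y)=\sum_{j=1}^kf_je^{i\kappa_j\cdot y}$ has distinct real frequencies and is bounded away from $0$, then $\sum_j|f_j|\leq2^{k-1}\exp\M\log|f|$. \qed
\end{lemma}

\begin{prop}\label{prop:key}
If $g$ is normalized on $T_R$, then $1\leq L(x)\leq2^{t-1}$ for $|x|\leq R$, and
\begin{align}
|\hh(\omega)|&\leq\frac{(t-1)\log2}{\sinh(R|\omega|)}&&(\omega\neq0),\label{eq:mode}\\
b\,c_b&=\sum_{a\in S\setminus\{b\}}(b-a)\,\hh(b-a)\,c_a&&(b\in S).\label{eq:eigen}
\end{align}
\end{prop}

\begin{proof}
The bounds on $L$ follow from $\M\log|g|=0$ and Lemma \ref{lem:av}. Next, suppose that $v=\re\sum_{\omega\neq0}v_\omega e^{\omega\cdot z}$ is at most $K$ on $T_R$. The nonnegative function $K-v$ has mean $K$, so $|v_\omega e^{\omega\cdot x}+\overline{v_{-\omega}}e^{-\omega\cdot x}|\leq2K$. Letting $x\to\pm R\omega/|\omega|$ and eliminating $v_{-\omega}$ gives
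\begin{equation}\label{eq:cara}
|v_\omega|\leq K/\sinh(R|\omega|).
\end{equation}
With $v=\log|g|$ this is \eqref{eq:mode}. For \eqref{eq:eigen}, compare the coefficients of $e^{b\cdot z}$ in $\nabla g=g\nabla h$.
\end{proof}

Although $h$ may have arbitrarily small frequencies, \eqref{eq:eigen} involves only those of norm at least $1$, for which \eqref{eq:mode} is strong.

\section{Discarding Independent Terms: Proving Assertion (1)}\label{sec:one}

For finite nonempty $X\subset\R^d$ put $\nul X:=\#X-1-\dim(\text{affine span of }X)$. The next lemma replaces $t$ by a multiple of $t-d$.

\begin{lemma}\label{lem:core}
Let $g$ be normalized on $T_R$. Suppose that $S'\subseteq S$ contains two frequencies maximizing $|c_a|$, and that
\begin{equation}\label{eq:core}
\nul(S'\cup X)-\nul S'\leq\#X/6\qquad\text{for all }X\subseteq S\setminus S'.
\end{equation}
Then $g_{S'}:=\sum_{a\in S'}c_ae^{a\cdot z}$ has no zeros in $T_R$. Such a set $S'$ exists with $\#S'\leq6(t-d)-4$.
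\end{lemma}

\begin{proof}
Among the sets containing two fixed maximizing frequencies, choose $S'$ to maximize $6\nul S'-\#S'$. Then \eqref{eq:core} holds, and $\#S'\leq6\nul S+2=6(t-d)-4$.

For the first claim we may divide by a term so that $0\in S'$, and we may assume $S'\neq S$. Fix $z\in T_R$, and list the terms outside $S'$ by decreasing modulus $r_1\geq r_2\geq\cdots$ at $z$. Call a term {\em dependent} if its frequency is in the span of $S'$ and the earlier frequencies, and {\em free} otherwise. By \eqref{eq:core}, the $l$th dependent term has index at least $6l$. Let $D$ be the total modulus of the dependent terms, and $F$ that of the free terms other than the first. Since $r_{6l}\leq\frac15(r_{6l-4}+\cdots+r_{6l})$, we get $D\leq F/4$. Translating $z$ by imaginary vectors orthogonal to $S'$ fixes $g_{S'}$ and gives the free terms arbitrary phases. The translation can be chosen to depend linearly on these phases.

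Suppose that $|g_{S'}(z)|=r_1$. We claim that the phases can be chosen continuously in $\xi$, for $|\xi|\leq F/4$, so that $g_{S'}(z)$ and the free terms sum to $\xi$. This is clear if $F=0$. If $0<F<r_1$, align all free terms but the first, and use a triangle with sides $|g_{S'}(z)-\xi|$, $r_1$, and $F$. If $F\geq r_1$, start three groups with $g_{S'}(z)$, the first term, and nothing, and add each other free term to the currently lightest group. Each group ends with total modulus at least $s:=\max\{r_1,F/3\}$. All its members have modulus at most $r_1$, so its phases can be set to give a sum of modulus exactly $s$. Keep the first group fixed and rotate the other two, using a triangle with sides $s$, $s$, and a length in $[s/4,7s/4]$. This proves the claim.

The dependent terms now sum to a continuous function of $\xi$ of modulus at most $F/4$. By Brouwer's Theorem this function equals $-\xi$ somewhere, giving a zero of $g$ in $T_R$. So $|g_{S'}(z)|\neq r_1(z)$ throughout $T_R$. By Parseval's identity, $|g_{S'}(iy)|>\max_a|c_a|\geq r_1(iy)$ for some $y$. As $T_R$ is connected, $|g_{S'}|>r_1$ everywhere on it.
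\end{proof}

\begin{proof}[Proof of Assertion (1)]
Let $g$ be normalized on $T_R$. Then $t\geq3$, since a binomial vanishes over its tropical variety. Two frequencies maximize $|c_a|$, so one of them, $b$, has $|b|\geq1/2$. Since $s/\sinh(Rs)$ decreases in $s$, Proposition \ref{prop:key} gives
\[
\tfrac12\leq(t-1)^2\log2/\sinh R.
\]
Hence $e^R\leq3(t-1)^2$. Applying this to the normalization of $g_{S'}$ gives $e^R\leq108(t-d)^2$, and $\log108<5$.
\end{proof}

If $t-d=1$ then $g_{S'}$ would be a binomial, so $\Delta_0(g)=0$, as was shown in \cite{epr}.

\section{Counting Significant Terms: Proving Assertion (2)}\label{sec:two}

Put $w:=\sqrt{\log t}$. By Lemma \ref{lem:core} and Assertion (1), it suffices to find an absolute constant $C_1$ such that, for large $t$, no sum is normalized on $T_R$ with $R=\log t+C_1w$. Suppose that $g$ is such a sum. In this section, $C$ and $c$ denote positive absolute constants that do not depend on $C_1$ and may change from line to line. We take $t$ so large that $R\leq2w^2$.

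Let $N(x):=\max_a(\log|c_a|+a\cdot x)$, so that $-\log t\leq N\leq t$ for $|x|\leq R$. Define
\begin{align*}
\tau(r)&:=\max\bigl(\{1\}\cup\{|a|:a\text{ attains }N(x)\text{ for some }|x|\leq r\}\bigr),\\
\Lambda(r)&:=\max\bigl\{1,\ \textstyle\sup_{|x|\leq r}|\nabla h(z)|\bigr\}.
\end{align*}
The function $N$ is $\tau(r)$-Lipschitz on $|x|\leq r$, and $\log\Lambda$ is convex by the Three Lines Theorem. If $a\neq0$ attains $N(x)$, then $|a|\leq N(x+a/|a|)-N(x)$. Also $N\leq\sup_y\log|g|\leq N+\log t$. Hence
\begin{equation}\label{eq:tau}
\tau(R-1)\leq2t,\qquad\tau(r)\leq\Lambda(r+1)+\log t\quad(r<R-1).
\end{equation}
Given $x_0$, put $\mu_a:=|c_a|e^{a\cdot x_0-N(x_0)}\leq1$. We call $a$ {\em significant at $x_0$} if $\mu_a\geq t^{-3}$.

\subsection{Isolating One Term by a Differential Operator}

\begin{lemma}\label{lem:iso}
Let $|x_0|\leq R-2w$, let $\tau:=\tau(|x_0|+w)$, and let $b$ be significant at $x_0$. There is a polynomial $P_b$ with $P_b(b)=1$ and $|P_b(a)|\leq t^{-10}\mu_a^{-1/2}$ for $a\in S\setminus\{b\}$, such that every $f$ holomorphic on a ball $B(z,t^{-3})$ satisfies
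\[
|P_b(\partial)f(z)|\leq\exp(e^{Cw}\tau)\sup_{B(z,t^{-3})}|f|.
\]
\end{lemma}

\begin{proof}
Moving $x_0$ a distance $w$ in the direction of $a$ shows that $\mu_a\leq e^{-w(|a|-\tau)}$. So $|b|\leq\tau+3w$, and $\mu_a\leq e^{-w(|a-b|-T)}$ with $T:=2\tau+3w$.

Let $k:=\lceil11w^2\rceil$. Then $\Phi(s):=(\sin(es)/(es))^k$ equals $\int\cos(s\xi)\,d\pi(\xi)$ for a probability measure $d\pi$ on $[-ek,ek]$, and $|\Phi(s)|\leq t^{-11}$ for $s\geq1$. The map $\xi=\frac{2w}{\pi}\operatorname{artanh}v$ sends the unit disk onto the strip $|\operatorname{Im}\xi|<w/2$. Expand $\cos(s\xi)=\sum_jQ_j(s)v^j$. Each $Q_j$ is an even polynomial of degree at most $j$. Cauchy's estimates give $|Q_j(s)|\leq e^{w|s|/2}$ for real $s$, and $|Q_j(s)|\leq2^je^w$ for complex $|s|\leq1$.

For $\xi\in[-ek,ek]$ we have $|v|\leq1-e^{-Cw}$. So for some $J\leq e^{Cw}\tau$, the polynomial $p(s):=\sum_{j\leq J}Q_j(s)\int v^j\,d\pi$ satisfies
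\[
p(0)=1,\qquad|p(s)-\Phi(s)|\leq t^{-11}e^{w(s-T)/2}\quad(s\geq0).
\]
Put $P_b(a):=p(|a-b|)$. This polynomial has the required values on $S$. Its degree is at most $J\leq t^2$. Since $d\leq t$ and $|b|\leq3t$, the moduli of its coefficients sum to at most $t^{CJ}$. Cauchy's estimates on a polydisk of radius $t^{-4}$ give the last claim.
\end{proof}

\begin{lemma}\label{lem:grad}
We have $\Lambda(R-2w)\leq t^2$ and $\tau(3w)\leq e^{Cw}\tau(2w)$.
\end{lemma}

\begin{proof}
Let $|x_0|\leq R-2w$ and $z_0=x_0+iy$, and let $b$ attain $N(x_0)$. Then $|P_b(\partial)g(z_0)|\geq\frac12e^{N(x_0)}$. So $\log|g|\geq N(x_0)-e^{Cw}\tau$ somewhere in $B(z_0,t^{-3})$, while $\log|g|\leq N(x_0)+\log t+2\tau$ on $B(z_0,2)$. Harnack's inequality on complex lines gives $|\nabla h(z_0)|\leq e^{Cw}\tau$. Thus
\[
\Lambda(r)\leq e^{Cw}\tau(r+w)\qquad(r\leq R-2w),
\]
and \eqref{eq:tau} yields the first claim. Convexity of $\log\Lambda$ on $[w,R-2w]$ now gives $\Lambda(4w)\leq e^{Cw}\Lambda(w)\leq e^{Cw}\tau(2w)$. The second claim follows from \eqref{eq:tau}.
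\end{proof}

\subsection{A Dimension Count}
Let $K$ be the maximum of $|\omega|\,|\hh(\omega)|\,e^{(R-5w)|\omega|}$ over all nonzero differences $\omega$ of frequencies of $g$. If $K$ is large, then $g$ has many linearly independent translates. We show that the same holds for all the $P_b(\partial)g$ at once.

\begin{lemma}\label{lem:count}
If $|x_0|\leq2w$ and exactly $m$ frequencies are significant at $x_0$, then $mK\leq e^{Cw}\tau(3w)\,t$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the $P_b(\partial)g$ with $b$ significant. Consider $f=\sum_b\gamma_bP_b(\partial)g$ with $\max_b|\gamma_b|=|\gamma_{b_0}|=1$, and put $F:=f/g$. We first show that, for some $E=e^{Cw}\tau(3w)\geq10\log t$,
\begin{equation}\label{eq:F}
|F|\leq e^E\ \text{ on }T_{R-3w},\qquad\sup_{B(z,t^{-3})}|F|\geq e^{-E}\ \text{ for }z\in T_{R-4w}.
\end{equation}
By Lemma \ref{lem:grad}, $|g|$ changes by a factor at most $2$ on each ball of radius $t^{-3}$ centered in $T_{R-3w}$. So the first bound follows from Lemma \ref{lem:iso}.

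Next, $P_{b_0}(\partial)f=\sum_{a,b}\gamma_bP_b(a)P_{b_0}(a)c_ae^{a\cdot z}$. When $x=x_0$, the term with $a=b=b_0$ has modulus at least $t^{-3}e^{N(x_0)}$, and every other term has modulus at most $t^{-10}e^{N(x_0)}$. Hence $f\neq0$, so $\dim W=m$. By Lemma \ref{lem:iso}, the second bound in \eqref{eq:F} also holds whenever $x=x_0$.

To extend it, put $\ell(z,r):=E-\log\sup_{B(z,r)}|F|\geq0$ for $r\leq w$. This is concave in $\log r$, so
\[
\ell(z,w/4)\geq\ell(z,t^{-3})/(C\log t),\qquad\ell(z,w/2)\geq\ell(z,w/4)/2.
\]
Move the center from $z$ to $x_0+iy$ in $O(w)$ steps of length at most $w/4$. This gives $\ell(z,t^{-3})\leq e^{Cw}E$, and \eqref{eq:F} follows on enlarging $E$.

Since $m\leq t$, we may assume that $K$ exceeds a large multiple of $E\log^2t$. Let $\omega$ attain $K$ and put $\theta:=\omega/|\omega|$. As $|\omega|\geq1$, there is a point $z_1$ with real part $(R-5w)\theta$ for which $\varphi(\zeta):=h(z_1+\zeta\theta)$ has $|\varphi''(0)|\geq K/2$. Also $|\varphi''|\leq t^2$ on $|\zeta|\leq1$. Move $z_1$ to a point where $|\varphi''(\zeta)|t^{-4|\zeta|}$ is maximal on this disk; such a point has $|\zeta|\leq1/2$. Now $K_1:=|\varphi''(0)|\geq K/2$, and $|\varphi''|\leq2K_1$ for $|\zeta|\leq1/(6\log t)$. By Schwarz's Lemma, with $r:=c/\log t$,
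\[
|\varphi''(\zeta)-\varphi''(0)|\leq K_1/2\qquad(|\zeta|\leq4r).
\]
Put $s:=15\sqrt{3E/K_1}\leq r$. Choose points $\zeta_1,\ldots,\zeta_k$ in $|\zeta|\leq r$ at mutual distance at least $s$, with $(r/s)^2\leq k\leq t^2$. We claim that the translates of $W$ by the $\zeta_l\theta$ form a direct sum. They all lie in the $t$-dimensional space of sums with spectrum in $S$, so the claim gives $km\leq t$ and proves the lemma.

Suppose instead that $\sum_lA_l\,(F_lg)(z+\zeta_l\theta)\equiv0$, where $l$ runs over a nonempty set, $A_l>0$, and each $F_l$ satisfies \eqref{eq:F}. On $|\zeta|\leq2r$ consider
\[
v_l(\zeta):=\log A_l+\re\bigl(\varphi(\zeta_l+\zeta)-\varphi(\zeta)\bigr)-4K_1|\zeta|^2.
\]
Let $(j,\zeta^*)$ maximize $v_l(\zeta)$. The middle term has gradient at most $2K_1r$, so $|\zeta^*|\leq r/2$ and $\nabla v_j(\zeta^*)=0$. For $l\neq j$ it follows that
\[
|\nabla v_l(\zeta^*)|=|\varphi'(\zeta_l+\zeta^*)-\varphi'(\zeta_j+\zeta^*)|\geq K_1s/2.
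\]
The Hessian of $v_l$ has norm at most $12K_1$. So a step of length $\sqrt{3E/K_1}$ along the gradient increases $v_l$ by more than $3E$. Therefore $v_l(\zeta^*)\leq v_j(\zeta^*)-3E$.

By \eqref{eq:F}, there is a point $z$ within $t^{-3}$ of $z_1+\zeta^*\theta$ with $|F_j(z+\zeta_j\theta)|\geq e^{-E}$. At that point the $j$th term of the relation is at least $e^E/4>k$ times each other term in modulus. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Assertion (2)]
Let $b$ attain $N(x_0)$, where $|x_0|\leq2w$. Multiply \eqref{eq:eigen} by $e^{b\cdot x_0-N(x_0)}$. Since $\sum_a\mu_a\leq2m$, Lemmas \ref{lem:count} and \ref{lem:grad} give
\[
|b|\leq2mKe^{7w-R}\leq e^{(C-C_1)w}\tau(2w).
\]
For $C_1>C$ and large $t$, this is at most $\tau(2w)/3$. So $\tau(2w)=1$, and all such $b$ have $|b|\leq1/3$. But two frequencies at distance at least $1$ attain $N(0)$.
\end{proof}

\section{Extending Fej\'er's Bound to Zero-Free Strips}

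Fej\'er \cite{fejer} proved that a polynomial $1+c_1X+\cdots$ with $n$ nonconstant terms has a root of modulus at most $n/|c_1|$. His method removes one term at a time by differentiation. We adapt it to a strip, where there are zeros on both sides. The first lemma replaces Laguerre's theorem on polar derivatives.

\begin{lemma}\label{lem:lag}
Let $f$ be a univariate exponential sum with frequencies at most $\alpha$. Suppose that $\bigl|\log|f|\bigr|\leq K$ for $|\re\zeta-s_0|\leq1$, and that $f$ has no zeros in $s_0\leq\re\zeta<R'$. Then $\re(f'/f)\leq\alpha/2+CK$ on the latter strip, with $C$ absolute.
\end{lemma}

\begin{proof}
We may assume that $s_0=0$ and that $\alpha$ is the largest frequency. The function $fe^{-\alpha\zeta}$ is entire, is bounded for $\re\zeta\geq0$, and has a nonzero limit as $\re\zeta\to\infty$. So its factorization in that half-plane has no singular factor:
\[
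\log|f|=\alpha\re\zeta+v(\zeta)+\sum_j\log\left|\frac{\zeta-\zeta_j}{\zeta+\overline{\zeta_j}}\right|.
\]
Here the zeros $\zeta_j$ have real part at least $\max\{1,R'\}$, and $v$ is the Poisson integral of $\log|f(iy)|$. That boundary function and its first two derivatives are $O(K)$, so $|\nabla v|\leq CK$. Put $\Pi(\zeta):=\sum_j\re(\zeta+\overline{\zeta_j})^{-1}\geq0$. Then
\[
\re(f'/f)=\alpha+O(K)+\sum_j\re(\zeta-\zeta_j)^{-1}-\Pi(\zeta).
\]
On $\re\zeta=0$ the left side is $O(K)$ and the sum equals $-\Pi$. So $\Pi\geq\alpha/2-CK$ on that line, and hence on the half-plane by the minimum principle. For $\re\zeta<R'$, every term of the sum is negative.
\end{proof}

\begin{lemma}\label{lem:fejer}
There is an absolute constant $\eps_0\in(0,1/20)$ with the following property. Let $f(\zeta)=1+\sum_{\alpha\neq0}f_\alpha e^{\alpha\zeta}$ have separated spectrum and $n\geq1$ positive frequencies. Suppose that $\sum_{\alpha\neq0}|f_\alpha|e^{\alpha s}\leq\eps_0$ for $|s-s_0|\leq1$. Suppose also that $f$ has no zeros in $s_0\leq\re\zeta<R'$, where $R'\geq s_0+\log n+2$. Then:
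\begin{enumerate}
\item Every positive frequency $\beta$ satisfies $|f_\beta|e^{\beta R'}\leq1.05\,n^\beta$.
\item The smallest positive frequency $\beta$ satisfies
\[
|f_\beta|e^{\beta R'}\leq n^\beta\Bigl(1+\sum_{\alpha<0}|f_\alpha|\Bigl(\frac{n+1}{2e^{R'}}\Bigr)^{|\alpha|}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_1>\cdots>\alpha_k$ be the frequencies above $\beta$. By separation, $\alpha_{k+1-i}\geq\beta+i\geq1+i$. Put
\[
f^{(j)}:=\prod_{i\leq j}\Bigl(1-\frac1{\alpha_i}\frac d{d\zeta}\Bigr)f,\qquad\sigma_j:=\sum_{i\leq j}\frac1{\alpha_i}\leq\log n.
\]
Each surviving coefficient $f_\alpha$ is multiplied by a number in $[0,e^{-\sigma_j\alpha}]$. So $f^{(j)}$ satisfies the smallness hypothesis with $s_0+\sigma_j$ in place of $s_0$. Suppose that it has no zeros in $s_0+\sigma_j\leq\re\zeta<R'$. By Lemma \ref{lem:lag}, its logarithmic derivative there has real part at most $\alpha_{j+1}/2+C\eps_0<\alpha_{j+1}$. So $f^{(j+1)}$ has no zeros there either.

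Thus $\tilde f:=f^{(k)}$ has no zeros in $s_0+\sigma_k\leq\re\zeta<R'$. On this strip, $\M\log|\tilde f|$ is affine in $s=\re\zeta$. By smallness it is constant and at most $\log1.05$. The largest frequency of $\tilde f$ is $\beta$, so subharmonicity gives $\log|\tilde f_\beta|+\beta s\leq\M\log|\tilde f|$. Assertion (1) follows, because
\[
|f_\beta/\tilde f_\beta|\leq\prod_{i=1}^{n-1}(1+\beta/i)\leq\prod_{i=1}^{n-1}(1+1/i)^\beta=n^\beta.
\]
If $\beta$ is the smallest positive frequency, then $|\tilde f_\beta|e^{\beta s}\leq1+\sum_{\alpha<0}|\tilde f_\alpha|e^{\alpha s}$ on the strip, since otherwise $\M\log|\tilde f|$ would have slope $\beta$. For $\alpha<0$ we have $|\tilde f_\alpha/f_\alpha|\leq\prod_{i=2}^n(1+1/i)^{|\alpha|}=((n+1)/2)^{|\alpha|}$. Letting $s\to R'$ gives Assertion (2).
\end{proof}

\section{The Proof of the Exact Bound: Assertion (3)}\label{sec:three}

Fix $d$ and suppose that Assertion (3) fails. Then there is a sequence of sums $g$ with $t\to\infty$, each normalized on a tube $T_R$, such that
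\[
t-d<\rho:=e^R\leq t.
\]
We omit the index of the sequence and pass to subsequences freely. Constants are now independent of $t$ but may depend on $d$ and on parameters already fixed. By \eqref{eq:mode},
\begin{equation}\label{eq:decay}
|\hh(\omega)|\leq C\rho^{1-|\omega|}\qquad(|\omega|\geq1).
\end{equation}
We will show that $g$ is close to the extremal sum $(1+e^{\zeta}/t)^t$, and then apply Lemma \ref{lem:fejer}.

We use two classical inequalities for $p(y)=\sum_{j=1}^kp_je^{i\kappa_j\cdot y}$ with separated spectrum in $\R^d$. The first, due to Ingham \cite{ingham} and Kahane \cite{kahane}, gives a radius $r_d$ such that $\sum_j|p_j|^2\leq C\sup_B|p|^2$ for every ball $B$ of radius $r_d$. The second is Tur\'an's lemma (see \cite{nazarov}): in one variable, $\sup_J|p|\leq(C|J|/|I|)^{k-1}\sup_I|p|$ for intervals $I\subseteq J$. Together they give, in one variable,
\begin{equation}\label{eq:turan}
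\textstyle\sum_j|p_j|\leq(C/|I|)^k\sup_I|p|\qquad(|I|\leq1).
\end{equation}

\subsection{Finding a Dominant Frequency}

\begin{lemma}\label{lem:apriori}
For $|x|\leq R-4$, each of $\log L(x)$, $\bigl|\log|g(z)|\bigr|$, and $|\nabla h(z)|$ is at most $Ce^{|x|}$.
\end{lemma}

\begin{proof}
Let $\Sigma(x):=\M|g|^2=\sum_a|c_a|^2e^{2a\cdot x}\geq1$. For $|x|\leq R-1$, Jensen's inequality and \eqref{eq:decay} give
\[
\Sigma\log\Sigma\leq2\M(|g|^2\re h)\leq Ce^{|x|}\sum_{a\neq b}e^{-|a-b|}\,|c_a|e^{a\cdot x}\,|c_b|e^{b\cdot x}\leq Ce^{|x|}\Sigma,
\]
where the last step uses separation. Moving $x$ a unit distance in the direction of $a$, we get
\begin{equation}\label{eq:coef}
|c_a|e^{a\cdot x}\leq\exp(Ce^{|x|}-|a|)\qquad(|x|\leq R-2).
\end{equation}
This bounds $L$, and so bounds $\log|g|$ from above. By Ingham's inequality, $\log|g(x+iy)|\geq-C$ somewhere in each ball of radius $r_d$ in $y$. Harnack's inequality, along a bounded chain of balls, gives the remaining bounds.
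\end{proof}

We note one consequence. For each fixed $c>0$ there is a $c'>0$ such that
\begin{equation}\label{eq:neg}
|c_a|e^{a\cdot x_1}\leq e^{-ct}\text{ for some }|x_1|\leq R\quad\Longrightarrow\quad|c_a|e^{a\cdot x}\leq e^{-c't/R}\text{ for all }|x|\leq R/2.
\end{equation}
This is immediate if $|a|\leq ct/(4R)$, and follows from \eqref{eq:coef} otherwise. Such terms are negligible on $T_{R/2}$, where $|g|\geq e^{-C\sqrt t}$.

Now apply \eqref{eq:eigen} to a frequency $b$ with $|c_b|$ maximal and $|b|\geq1/2$. By \eqref{eq:decay} and separation, there is a $\lambda$ with $|\lambda|\geq1$ and $|\hh(\lambda)|\geq c$. Then $|\lambda|=1+O(1/R)$. After a rotation, $\theta:=\lambda/|\lambda|$ is independent of $t$. Put $D:=\theta\cdot\nabla$ and $\phi:=Dh$, with Fourier coefficients $\hat\phi(\omega)=(\theta\cdot\omega)\hh(\omega)$.

\begin{lemma}\label{lem:mode}
For each $\eps>0$ there is a $T$ such that, whenever $x=r\theta$ with $T\leq r\leq R-T$,
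\[
|\phi(z)-\hat\phi(\lambda)e^{\lambda\cdot z}|\leq\eps e^r,\qquad\bigl|\log|g(z)|-\re\bigl(\hh(\lambda)e^{\lambda\cdot z}\bigr)\bigr|\leq\eps e^r.
\]
\end{lemma}

\begin{proof}
Let $\varrho:=\frac12\min\{\sqrt r,R-r\}$ and $\Psi(z):=\phi(z)e^{-\lambda\cdot z}$. For real $|\xi|\leq\varrho$ we have $|r\theta+\xi|\leq r+\theta\cdot\xi+1$. So Lemma \ref{lem:apriori} gives $|\Psi|\leq C$ for $|x-r\theta|\leq\varrho$. Hence the derivatives of orders $1,\ldots,d+1$ of $\Psi_0(y):=\Psi(r\theta+iy)$ are $O(1/\varrho)$.

Let $b$ maximize $|c_a|e^{ra\cdot\theta}$. Dividing $Dg=\phi g$ by $c_be^{(b+\lambda)\cdot z}$ gives
\[
\sum_a\gamma'_ae^{i(a-b-\lambda)\cdot y}=\Psi_0(y)\sum_a\gamma_ae^{i(a-b)\cdot y},
\]
for constants with $|\gamma_a|\leq1=\gamma_b$. Convolve with a Schwartz function $\chi$ whose Fourier transform is $1$ at the origin and is supported in $|\xi|<1/2$. By separation, the left side becomes a single term $\gamma e^{i\omega\cdot y}$, possibly zero. The right side becomes
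\[
\Psi_0(y)+\sum_a\gamma_ae^{i(a-b)\cdot y}\int\chi(v)\bigl(\Psi_0(y-v)-\Psi_0(y)\bigr)e^{-i(a-b)\cdot v}\,dv.
\]
Integration by parts bounds each integral by $C\varrho^{-1}(1+|a-b|)^{-d-1}$. So $\Psi_0=\gamma e^{i\omega\cdot y}+O(1/\varrho)$ uniformly. Since $|\M\Psi_0|=|\hat\phi(\lambda)|\geq c$, we must have $\omega=0$ once $\varrho$ is large. Thus $\Psi_0=\hat\phi(\lambda)+O(1/\varrho)$, which is the first bound. For the second, integrate the first from $r-\log\varrho$ to $r$, using Lemma \ref{lem:apriori} at the lower endpoint.
\end{proof}

\subsection{Identifying the Limit}
Write $g=\sum_\kappa g_\kappa$, where $g_\kappa$ collects the terms whose frequencies project to $\kappa\in\theta^\perp$. We call the $g_\kappa$ the {\em rows} of $g$. The mean of $h$ over $z+i\theta^\perp$ is $\bar h(\theta\cdot z)$, where
\[
\bar h(\zeta):=\sum_{s\neq0}\hh(s\theta)e^{s\zeta}.
\]
We may assume that $\hh(\lambda)\to B\neq0$ and $\hh(-\lambda)\to A$. By \eqref{eq:coef} and separation, we may also assume that the terms of $g$ converge to those of an entire function $g_\infty=\sum_\alpha\gamma_\alpha e^{\alpha\cdot z}$ with separated spectrum $S_\infty$. That is, each term of $g_\infty$ is the limit of one term of $g$, the other terms tend to $0$, and the tails are uniformly small for bounded $x$. Since $L(0)\geq1$, the maximum of $|\gamma_\alpha|$ is positive and is attained at least twice.

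\begin{lemma}\label{lem:limit}
The function $g_\infty$ is a constant multiple of $\exp(Be^\zeta+Ae^{-\zeta})$, where $\zeta=\theta\cdot z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mode}, for a large fixed $T$ there is an interval $I$ of length $1$ such that $|g|\leq e^{-ct}$ whenever $x=(R-T)\theta$ and $\theta\cdot y\in I$. Each row is a Fourier component of $g$ along $\theta^\perp$, so it obeys the same bound. By \eqref{eq:turan}, for a small $c_1>0$, all terms in rows with at most $c_1t$ terms satisfy the hypothesis of \eqref{eq:neg}. At most $1/c_1$ rows remain, and their sum is $(1+o(1))g$ on $T_{R/2}$. Lemma \ref{lem:av}, applied along $\theta^\perp$, now gives $\re(h-\bar h)\leq C$ on $T_{R/2}$. So by \eqref{eq:cara},
\[
\sup\{|\hh(\omega)|:\omega\notin\R\theta,\ |\omega|\geq1\}\to0.
\]
Also, if $\omega\to\theta$ and $\omega\neq\lambda$, then $\hh(\omega)\to0$ by the first bound of Lemma \ref{lem:mode}.

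Now pass to the limit in \eqref{eq:eigen}, using \eqref{eq:decay}. Only differences tending to $\pm\theta$ contribute. So $S_\infty\subset\R\theta$, and we identify this line with $\R$. For $\alpha\in S_\infty$ we obtain
\begin{equation}\label{eq:rec}
\alpha\gamma_\alpha=B_\alpha\gamma_{\alpha-1}-A_\alpha\gamma_{\alpha+1},\qquad|A_\alpha|+|B_\alpha|\leq C_0,
\end{equation}
where $\gamma_\beta:=0$ for $\beta\notin S_\infty$. Call $\alpha\in S_\infty$ {\em linked} if $\alpha-1\in S_\infty$ and the frequencies of $g$ tending to $\alpha$ and $\alpha-1$ differ by exactly $\lambda$. If $\alpha$ is linked, then $B_\alpha=B$ and $A_{\alpha-1}=A$. Otherwise $B_\alpha\gamma_{\alpha-1}=0$.

Every $\alpha>C_0$ in $S_\infty$ is linked, since otherwise \eqref{eq:rec} fails at the largest of $|\gamma_\alpha|,|\gamma_{\alpha+1}|,\ldots$. By Lemma \ref{lem:mode},
\begin{equation}\label{eq:growth}
\log|g_\infty(\zeta)|=\re(Be^\zeta)+o(e^{\re\zeta})\qquad(\re\zeta\to+\infty),
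\end{equation}
so $S_\infty$ is unbounded above. By separation, $S_\infty\cap(C_0,\infty)$ is therefore a single infinite progression of step $1$, all of whose points are linked.

It follows that $E:=g_\infty'-(Be^\zeta-Ae^{-\zeta})g_\infty$ has discrete spectrum that is bounded above. If $E\neq0$, then $E$ is asymptotic to a single exponential as $\re\zeta\to+\infty$. But $|E|\leq Ce^{\re\zeta}|g_\infty|$ by Lemma \ref{lem:apriori}, and by \eqref{eq:growth} this decays faster than every exponential along a horizontal line on which $Be^\zeta<0$. So $E=0$.
\end{proof}

\subsection{Removing the Highest Frequencies}
Let $N_\pm$ be the number of $a\in S$ with $\pm\theta\cdot a>0$.

\begin{lemma}\label{lem:sharp}
If $n\geq\max\{N_\pm,t/R^3\}$, then $|\hh(\pm s\theta)|\leq(1+o(1))n/\rho$ uniformly for $s\geq1$. If $|B|=1$, then for each fixed $\eta>0$ and all large $t$ we have $\re\phi(r\theta+iy)\leq(\frac12+\eta)t$ for $1\leq r\leq R-\eta$.
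\end{lemma}

\begin{proof}
We treat the sign $+$; the other is symmetric. Fix $\eps>0$. Let $\alpha_1>\cdots>\alpha_k$ be the values of $\theta\cdot a$ that exceed $\alpha_{k+1}:=\eps n$, so $k\leq N_+\leq n$. Put
\[
g^{(j)}:=\prod_{i\leq j}(1-D/\alpha_i)g,\qquad\phi_j:=Dg^{(j)}/g^{(j)},\qquad\sigma_j:=\sum_{i\leq j}1/\alpha_i\leq1/\eps.
\]
For real $v$ we have $|\prod_{i\leq j}(1-v/\alpha_i)-e^{-\sigma_jv}|\leq v^2e^{|v|/\eps}/(\eps^2n)$. So by \eqref{eq:coef} and Lemma \ref{lem:apriori}, for $|x|\leq1$,
\begin{equation}\label{eq:shift}
\bigl|\log|g^{(j)}|\bigr|=O(1),\qquad\phi_j(z)=\phi(z-\sigma_j\theta)+O(1/n).
\end{equation}
Let $\Omega:=\{r\theta+iy:0\leq r<R\}$. If $g^{(j)}$ has no zeros in $\Omega$, then Lemma \ref{lem:lag}, applied on each complex line parallel to $\theta$, gives
\begin{equation}\label{eq:half}
\re\phi_j\leq\alpha_{j+1}/2+O(1)\quad\text{on }\Omega.
\end{equation}
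Then $g^{(j+1)}=(1-\phi_j/\alpha_{j+1})g^{(j)}$ has modulus at least $|g^{(j)}|/3$ on $\Omega$. By induction, \eqref{eq:half} holds for all $j\leq k$, and each $\phi_j$ is almost periodic in $y$ on $\Omega$.

The difference of the two sides of \eqref{eq:half} is nonnegative and has mean $\alpha_{j+1}/2+O(1)$. Take its Fourier coefficient at $s\theta$ and let $r\to R$. This gives $|\hat\phi_j(s\theta)|\rho\leq\alpha_{j+1}+O(1)$. Put $\beta_j:=e^{-s\sigma_j}|\hh(s\theta)|\rho$. By \eqref{eq:shift}, and since $\rho/n\leq R^3$,
\[
s\beta_j\leq(1+o(1))\alpha_{j+1},\qquad\beta_j-\beta_{j+1}\leq s\beta_j/\alpha_{j+1}\leq1+o(1).
\]
Hence $\beta_0\leq(1+o(1))(k+\eps n)$. As $\eps$ is arbitrary, the first claim follows.

Now let $|B|=1$, $n=t$, and $s=|\lambda|$, so that $s\beta_0=(1+o(1))t$. Suppose that $k_0$ of the $\alpha_i$ exceed $(1+\eta)t$. For each of these, the decrement of $\beta_j$ is at most $(1+o(1))/(1+\eta)$. So $\beta_0\leq(1+o(1))(t+\eps t-k_0\eta/(1+\eta))$ for every $\eps$, and thus $k_0=o(t)$.

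The difference $\phi_{j+1}-\phi_j$ is the logarithmic derivative of $1-\phi_j/\alpha_{j+1}$, which has positive real part on $\Omega$. So it is $O(1/\eta)$ for $1\leq r\leq R-\eta$. Hence $\phi=\phi_{k_0}+o(t)$ there, and \eqref{eq:half} with $j=k_0$ gives the second claim.
\end{proof}

Since $N_++N_-\leq t$, the lemma gives $|A|+|B|\leq1$. By Lemma \ref{lem:limit}, the coefficients of $g_\infty$ satisfy
\[
j\gamma_j=B\gamma_{j-1}-A\gamma_{j+1}\qquad(j\in\Z).
\]
So $|\gamma_j|$ can be maximal only for $|j|\leq1$, and it is maximal for some $j\neq0$. For that $j$ we need $|A|+|B|=1$, and $|\gamma_{j-1}|$ must also be maximal because $B\neq0$. Hence $j=1$. Since $|\gamma_2|$ is not maximal, we conclude that
\begin{equation}\label{eq:AB}
A=0,\qquad|B|=1,\qquad N_-=o(t),\qquad g_\infty=\gamma_0\exp(Be^\zeta).
\end{equation}
The last bound on $N_-$ holds because $|B|=1$ forces $N_+=(1-o(1))t$.

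The two largest terms of $g$ thus have frequencies tending to $0$ and $\theta$. At $x=-3\theta$, the first of these terms exceeds all the others combined, so its frequency is $\M\nabla h=0$. In particular, $0\in S$ and $|c_0|=\max_a|c_a|\geq c$.

\subsection{Discarding the Terms Off the Axis}
Let $g_0$ be the row with spectrum $S\cap\R\theta$, viewed as a function of $\zeta=\theta\cdot z$. Let $g_\off:=g-g_0$ have $q$ terms. Since $S$ spans $\R^d$, we have $q\geq d-1$.

\begin{lemma}\label{lem:axis}
The terms of $g_\off$ satisfy the conclusion of \eqref{eq:neg}. The sum $g_0$ has no zeros in a strip $-R_-<\re\zeta<R_+$ with $R_-\geq R/2$ and $R_+=R-o(q/t)$. If $q=d-1$ we may take $R_+=R$. If $q\leq t/R^3$ we may take $R_-=R-O(1/R)$.
\end{lemma}

\begin{proof}
We may assume $q\geq1$. We first find an interval on which $\re\bar h$ is very negative. Consider
\[
H_t(\xi):=\frac1t\sum_{j\neq0}\hh(j\lambda)\rho^{j|\lambda|}\xi^j.
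\]
For $\xi=e^{|\lambda|(\zeta-R)}$, the value $tH_t(\xi)$ is the mean of $\bar h$ over the progression $\zeta+2\pi i\Z/|\lambda|$. By \eqref{eq:decay}, we may assume that $H_t$ converges on $0<|\xi|<1$ to a function $H$ holomorphic in the unit disk, with $H(0)=0$. We have $|H'(0)|\geq1$ by \eqref{eq:AB}, and $\re(\xi H')\leq1/2$ by Lemma \ref{lem:sharp}. This is the equality case of Carath\'eodory's inequality, so $H=\log(1+\gamma\xi)$ with $|\gamma|=1$.

Fix a small $\eta>0$. For large $t$ there is thus a point $\zeta_0$ with $\re\zeta_0=R-\eta$ and $\re\bar h(\zeta_0)\leq t\log(2\eta)$. Since $\re\bar h\leq t\log2$ for $|\re\zeta|<R$, Harnack's inequality gives $\re\bar h\leq t\log2+0.8\,t\log\eta$ on $|\zeta-\zeta_0|\leq\eta/10$. By Lemma \ref{lem:av} along $\theta^\perp$, every row has modulus at most $(4\eta^{0.8})^t$ there. By \eqref{eq:turan}, a row with at most $t/2$ terms therefore satisfies
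\[
\sum|c_a|e^{(R-\eta)\theta\cdot a}\leq(C\eta^{0.3})^t,
\]
with $C$ independent of $\eta$. The row $g_0$ contains $c_0$, so it has more than $t/2$ terms. Hence this bound holds for every other row, and \eqref{eq:neg} applies to their terms.

Now put
\[
\psi(r):=\log\sup_y\bigl|g_\off(r\theta+iy)\,e^{-\bar h(r+i\theta\cdot y)}\bigr|\qquad(|r|<R).
\]
This function is convex. There are at most $q+1$ rows, so Lemma \ref{lem:av} gives $\psi\leq q\log2$. If $\psi(r)<0$, then $g_0$ has no zeros on $\re\zeta=r$, because at such a zero the geometric mean of $|g_\off|$ along $\theta^\perp$ would equal $|e^{\bar h}|$. By \eqref{eq:neg}, $\psi\leq-ct/R$ for $|r|\leq R/2$.

Fix $\eta_1>0$. Lemma \ref{lem:apriori} and Harnack's inequality give $\re\bar h\geq-C(\eta_1)t$ on $\re\zeta=R-\eta_1$. The logarithm of the total modulus of the terms of $g_\off$ at $r\theta$ is convex in $r$. It is at most $C$ at $r=0$, and at most $\log t+t\log(C\eta^{0.3})$ at $r=R-\eta$. Taking $\eta$ small in terms of $\eta_1$, we get $\psi(R-\eta_1)\leq-t$ for large $t$. By convexity, $\psi<0$ on $[0,R-\eta_1q/t]$. Since $\eta_1$ is arbitrary, we may take $R_+=R-o(q/t)$.

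Convexity on $(-R,0]$ gives $\psi(-R+s)\leq q-cst/R^2$, which proves the claim about $R_-$. Finally, if $q=d-1$, the frequencies of $g_\off$ are linearly independent modulo $\theta$. Then Lemma \ref{lem:core} applies with $S'=S\cap\R\theta$, which contains both largest terms, and gives $R_+=R$.
\end{proof}

\subsection{The Final Count}
Write $f:=g_0/c_0=1+\sum_{\alpha\neq0}f_\alpha e^{\alpha\zeta}$. Let $f$ have $n_+$ positive and $n_-$ negative frequencies, so that $n_++n_-+q=t-1$. The second largest term of $g$ lies in $g_0$ by Lemma \ref{lem:axis}. Its frequency $\beta$ tends to $1$, so it is the smallest positive frequency of $f$, and $|f_\beta|=1$. By \eqref{eq:AB}, the smallness hypothesis of Lemma \ref{lem:fejer} holds at some fixed $s_0\leq-3$.

Put $n':=n_-$ if $q\leq t/R^3$, and $n':=n_-+q$ otherwise. We claim that
\begin{equation}\label{eq:left}
\sum_{\alpha<0}|f_\alpha|\leq1.1\,n'/\rho.
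\end{equation}

Suppose first that $q\leq t/R^3$. Since $n_-=o(t)$, Assertion (1) of Lemma \ref{lem:fejer} applies to $f(-\zeta)$ with $R'=R_-$. It gives $|f_\alpha|\leq1.05\,(n_-e^{-R_-})^{|\alpha|}$ for $\alpha<0$. Summing over these separated frequencies proves \eqref{eq:left}.

Suppose next that $q>t/R^3$. Let $n:=\max\{N_-,t/R^3\}$, so that $n\leq n'$ and $n=o(t)$. Fix a large $W$ and put $X:=\sum_{\alpha<0}|f_\alpha|W^{|\alpha|-1}$. Bound each $|f_\alpha|$ by \eqref{eq:eigen} with $b=\alpha\theta$, and sum with these weights. By \eqref{eq:decay}, the frequencies $a$ contribute as follows.
\begin{itemize}
\item The frequency $a=0$ contributes at most $(1+o(1))n/\rho$. Indeed, Lemma \ref{lem:sharp} applies to the at most one $\alpha$ with $|\alpha|\leq1+R^{-1/2}$, and the other $\alpha$ give $O(e^{-\sqrt R})$.
\item The positive frequencies on the axis contribute $O(1/t)$, since $|b-a|\geq2$ for them.
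\item The frequencies off the axis contribute $O(e^{-ct/R})$, by Lemma \ref{lem:axis}.
\item The negative frequencies on the axis contribute at most $(C/W+o(1))X$. Those to the left of $b$ give the term $C/W$, with $C$ independent of $W$. Those to its right give $o(1)$, by Lemma \ref{lem:sharp}.
\end{itemize}
Since $n/\rho\geq R^{-3}$, we get $X\leq1.1\,n/\rho$ for large $W$. This proves \eqref{eq:left}.

Now apply Assertion (2) of Lemma \ref{lem:fejer} with $R'=R_+$. We have $(n_++1)/(2e^{R_+})\leq\frac12+o(1)$ and $\beta\geq1$. So \eqref{eq:left} gives
\[
e^{R_+}\leq n_+\bigl(1+(0.55+o(1))n'/\rho\bigr)\leq n_++0.6\,n'.
\]
By Lemma \ref{lem:axis}, $\rho=e^{R_+}+o(q)$, and $\rho=e^{R_+}$ when $q=d-1$. For large $t$ there are three cases.
\begin{itemize}
\item If $q=d-1$, then $\rho\leq n_++n_-=t-d$.
\item If $d\leq q\leq t/R^3$, then $\rho\leq t-1-q+o(q)\leq t-d$.
\item If $q>t/R^3$, then $\rho\leq t-1-0.4\,q+o(q)\leq t-d$.
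\end{itemize}
Each case contradicts $\rho>t-d$. This proves Assertion (3) and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{av} S. Akhtari and J. D. Vaaler, Lower bounds for Mahler measure that depend on the number of monomials, {\em Int. J. Number Theory} 15 (2019); arXiv:1810.12413.
\bibitem{aknr} M. Avenda\~no, R. Kogan, M. Nisse, and J. M. Rojas, Metric estimates and membership complexity for Archimedean amoebae and tropical hypersurfaces, {\em J. Complexity} 46 (2018); arXiv:1307.3681.
\bibitem{ds} E. Dobrowolski and C. Smyth, Mahler measures of polynomials that are sums of a bounded number of monomials, {\em Int. J. Number Theory} 13 (2017); arXiv:1606.04376.
\bibitem{epr} A. A. Erg\"ur, G. Paouris, and J. M. Rojas, Tropical varieties for exponential sums, {\em Math. Ann.} 377 (2020), 863--882; arXiv:1412.4423.
\bibitem{fejer} L. Fej\'er, \"Uber die Wurzel vom kleinsten absoluten Betrage einer algebraischen Gleichung, {\em Math. Ann.} 65 (1908).
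\bibitem{forsgard} J. Forsg\aa rd, On the multivariate Fujiwara bound for exponential sums, arXiv:1612.03738.
\bibitem{ingham} A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, {\em Math. Z.} 41 (1936), 367--379.
\bibitem{jt} B. Jessen and H. Tornehave, Mean motions and zeros of almost periodic functions, {\em Acta Math.} 77 (1945).
\bibitem{kahane} J.-P. Kahane, Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires, {\em Ann. Sci. \'Ecole Norm. Sup.} 79 (1962).
\bibitem{nazarov} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, {\em Algebra i Analiz} 5 (1993).
\bibitem{ostrowski} A. Ostrowski, Recherches sur la m\'ethode de Graeffe et les z\'eros des polynomes et des s\'eries de Laurent, {\em Acta Math.} 72 (1940).
\end{thebibliography}

\end{document}
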